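\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\pitca}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\dca}{\Delta^1_2\text{-}\mathsf{CA}_0}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\UF}{\mathrm{UF}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\rst}{{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\smf}{{}^\smallfrown}
\newcommand{\ple}{\trianglelefteq}
\newcommand{\pge}{\trianglerighteq}
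\newcommand{\plt}{\vartriangleleft}
\newcommand{\ol}{\overline}

\title{The strength of Tychonoff's theorem for spaces of maximal filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reverse-mathematical strength of the statement ``every countable product of compact spaces is compact'' for the countably based MF spaces of Mummert and Simpson. It is equivalent to $\dca$ over $\rca$. This is a counterpart in second-order arithmetic of Kelley's theorem that Tychonoff's theorem is equivalent to the axiom of choice. As in set theory, the Hausdorff case is strictly weaker: it does not even imply $\pica$. We also show that $\pica$ does not prove the case of two factors and that, given $\Sigma^1_2$ induction, the statement ``every sequentially compact MF space is compact'' is again equivalent to $\dca$ over $\aca$.
\end{abstract}

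\maketitle

\section{Introduction}

The maximal filters on a partial order $P$ form a topological space $\MF(P)$, whose basic open sets are
\begin{align*}
N_p = \{F \in \MF(P) : p \in F\} \text{ for $p \in P$.}
\end{align*}
In this paper $P$ is always countable, and we call $\MF(P)$ an \emph{MF space}. Up to homeomorphism, these are the second-countable $T_1$ spaces with the strong Choquet property~\cite{MummertStephan}. They include all Polish spaces and many spaces that are not Hausdorff. By Tychonoff's theorem, the product of a sequence of compact MF spaces is compact. We determine which axioms are needed to prove this.

Questions of this kind belong to \emph{reverse mathematics}, in which a theorem is measured by finding a subsystem of second-order arithmetic to which it is equivalent (see~\cite{SimpsonSOSOA}). Topology beyond metric spaces has entered the subject along two main routes. Dorais~\cite{Dorais} restricts attention to spaces with countably many points and a countable base, and this approach is continued in~\cite{Shafer, Benham, Genovesi}. Mummert and Simpson~\cite{MummertMF, MummertSimpson} use MF spaces, whose points are sets of numbers, and they prove that the complete metrizability of regular MF spaces is equivalent to $\pitca$ over $\pica$. Kaneko and Yokoyama~\cite{KanekoYokoyama} have recently compared several representations of the related quasi-Polish spaces. Hunter~\cite{Hunter} works in higher-order arithmetic instead.

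The forms of Tychonoff's theorem considered so far in second-order arithmetic are weak. For effectively totally bounded complete metric spaces, $\wkl$ suffices \cite[Sections~III.2 and~IV.1]{SimpsonSOSOA}. For two countable second-countable spaces, $\rca$ does not suffice but $\aca$ does~\cite{Dorais}. Shafer~\cite{Shafer} locates another basic compactness theorem in the same range. He shows that the compactness of countable complete linear orders is equivalent to $\wkl$ or to $\aca$, according to how open covers are presented. In set theory, on the other hand, the strength of Tychonoff's theorem is known exactly. Kelley~\cite{Kelley} proved that it is equivalent to the axiom of choice. Its restriction to Hausdorff spaces is equivalent to the Boolean prime ideal theorem~\cite{LosRyll} and is therefore strictly weaker~\cite{HalpernLevy}.

We show that both set-theoretic phenomena occur for MF spaces. Our main result (Theorem~\ref{thm-main}) is that
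\begin{center}
\emph{Tychonoff's theorem for MF spaces is equivalent to $\dca$ over $\rca$.}
\end{center}
The system $\dca$ lies strictly between $\pica$ and $\pitca$, and it is equivalent to the system of $\Sigma^1_2$ choice. We know of no earlier theorem of general topology at this level. We also prove the following.
\begin{itemize}
\item Tychonoff's theorem for Hausdorff MF spaces does not imply $\pica$ (Theorem~\ref{thm-Hausdorff}).

\smallskip

\item $\pica$ does not prove that the product of two compact MF spaces is compact (Theorem~\ref{thm-two}).

\smallskip

\item Over $\aca$ with $\Sigma^1_2$ induction, ``every sequentially compact MF space is compact'' is equivalent to $\dca$ (Theorem~\ref{thm-seq}). For countable second-countable spaces, this statement is provable in $\rca$~\cite[Section~4]{Dorais}.
\end{itemize}

Our reversal uses Kelley's argument together with the technique of~\cite{MummertMF, MummertSimpson} for expressing $\Pi^1_1$ conditions by the maximality of filters. These ideas give choice for \emph{compact} $\Pi^1_1$ classes, and in particular for $\Pi^1_1$ singletons. Kondo's uniformization theorem would reduce $\Sigma^1_2$ choice to this case, but that theorem requires $\pica$. Nor can we follow Kelley and make an arbitrary class compact by means of the cofinite topology, because no MF space has an infinite subspace with that topology. The main work is therefore to derive $\pica$. We do this by showing that a failure of $\Pi^1_1$ comprehension itself supplies a substitute for the cofinite topology.

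\section{Background on subsystems of second-order arithmetic}

We use the systems $\rca$, $\aca$, $\atr$, $\pica$, and $\dca$ as defined in~\cite{SimpsonSOSOA}. The last of these is $\aca$ together with comprehension for every property that has both a $\Sigma^1_2$ and a $\Pi^1_2$ definition. The scheme of \emph{$\Sigma^1_k$ choice} says that if $\varphi$ is $\Sigma^1_k$ and $\forall n \exists X \varphi(n,X)$, then there is a sequence $(X_n : n \in \Nb)$ with $\forall n\, \varphi(n,X_n)$. Formulas may always contain parameters. A \emph{class} is a collection of numbers or of sets defined by a formula. A class of numbers need not exist as a set.

For finite sequences, $|\sigma|$ is the length of $\sigma$, $\sigma \subseteq \tau$ means that $\tau$ extends $\sigma$, and $\sigma \rst n$ is the initial segment of length $n$. Sequences are coded by numbers in such a way that $\sigma \subseteq \tau$ implies $\sigma \leq \tau$. Trees are subtrees of $\Nb^{<\Nb}$, and paths are infinite. A node of a tree is \emph{dead} if it lies on no path. This is a $\Pi^1_1$ property.

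In $\aca$ we freely use K\"onig's lemma, the normal form theorem for $\Sigma^1_1$ formulas, and the fact that every sequence of sets has a pointwise convergent subsequence. We also need the following results.

\begin{Theorem}[{see \cite{SimpsonSOSOA}}]\label{thm-facts}{\ }
\begin{enumerate}[(i)]
\item\label{it-aca} Over $\rca$, $\aca$ is equivalent to the existence of the range of every injection (Lemma~III.1.3).

\item\label{it-atr} Over $\aca$, $\atr$ is equivalent to the existence of $\{n : T_n \text{ has a path}\}$ for every sequence of trees $T_n$ each having at most one path (Theorem~V.5.2).

\item\label{it-cwo} $\atr$ proves $\Sigma^1_1$ choice, and it proves that of any two well-orders, one is isomorphic to an initial segment of the other (Theorems~V.8.3 and~V.6.8).

\item\label{it-pica} Over $\aca$, $\pica$ is equivalent to the existence of $\{n : T_n \text{ has a path}\}$ for every sequence of trees $T_n$ (Lemma~VI.1.1).

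\item\label{it-kondo} For every $\Pi^1_1$ formula $\psi(n,X)$ there is a $\Pi^1_1$ formula $\hat\psi(n,X)$ for which $\pica$ proves that $\hat\psi$ implies $\psi$ and that $\exists X \psi(n,X)$ implies $\exists ! X \hat\psi(n,X)$ (Kondo's theorem, Lemma~VI.2.1).

\item\label{it-dca} Over $\aca$, $\dca$ is equivalent to $\Sigma^1_2$ choice (Theorem~VII.6.9).
\end{enumerate}
\end{Theorem}

The next lemma arranges the dead nodes of a tree as a well-ordered initial segment of a linear order, in the manner of a pseudo-well-ordering~\cite{Harrison}.

\begin{Lemma}[$\atr$]\label{lem-order}
Let $T$ be a tree, and let $W$ be the class of its dead nodes. There is a linear order $\prec$ on $T$ such that $W$ is an initial segment of $(T,\prec)$ and no infinite $\prec$-descending sequence begins in $W$.
\end{Lemma}

\begin{proof}
Let $L_\sigma$ be the Kleene--Brouwer ordering of $\{\tau \in T : \tau \supseteq \sigma\}$. It is a well-order if and only if $\sigma \in W$. For distinct $\sigma,\tau \in T$, a \emph{witness for $(\sigma,\tau)$} is either a descending sequence in $L_\tau$ or an isomorphism from $L_\sigma$ onto an initial segment of $L_\tau$, where the segment must be proper if $\tau < \sigma$ as numbers. By comparability of well-orders, at least one of $(\sigma,\tau)$ and $(\tau,\sigma)$ has a witness. Use $\Sigma^1_1$ choice to select, for each unordered pair, one of its two orderings together with a witness. Write $\sigma \mathrel{R} \tau$ if $(\sigma,\tau)$ is selected.

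If $\sigma \mathrel{R} \tau$ and $\tau \in W$, then the witness is an isomorphism, so $\sigma \in W$. Suppose that $\sigma_0 \in W$ and $\sigma_{i+1} \mathrel{R} \sigma_i$ for all $i$. All of the corresponding witnesses are isomorphisms, since the first one that is not would be carried by the preceding ones to a descending sequence in $L_{\sigma_0}$. Their compositions map the orders $L_{\sigma_i}$ onto initial segments $I_0 \supseteq I_1 \supseteq \cdots$ of $L_{\sigma_0}$. Infinitely many of these inclusions are proper because $\sigma_i < \sigma_{i+1}$ infinitely often. This contradicts $\sigma_0 \in W$.

In particular, $W$ is disjoint from the set $C$ of nodes that lie on an $R$-cycle of length three. The relation $R$ linearly orders $T \setminus C$. Obtain $\prec$ by placing $C$, in its numerical order, after $T \setminus C$.
\end{proof}

\section{Spaces of maximal filters}

A \emph{poset} is a non-empty set $P \subseteq \Nb$ with a partial order $\ple$. We reserve $\leq$ for the order of the numbers. Two elements are \emph{compatible} if they have a common lower bound.

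\begin{Definition}[$\rca$; cf.\ \cite{MummertSimpson, LemppMummert}]
A \emph{filter} on $P$ is a non-empty upward-closed set $F \subseteq P$ in which any two elements have a common lower bound. A \emph{point} of $\MF(P)$ is a filter that is not properly contained in any filter. A point $F$ lies in $N_p$ if $p \in F$. The space is \emph{Hausdorff} if distinct points lie in disjoint sets $N_p$ and $N_q$.
\end{Definition}

Being a point is a $\Pi^1_1$ property. A filter is \emph{principal} if it has a least element. In $\aca$, every filter is the upward closure of a sequence $p_0 \pge p_1 \pge \cdots$. Moreover, every $p \in P$ belongs to a point that is uniformly arithmetical in $P$: start from $p$, and at stage $q$ move below $q$ if that is possible.

\begin{Definition}[$\rca$]{\ }
\begin{itemize}
\item A class $A \subseteq \MF(P)$ is \emph{compact} if, for every sequence $(p_k : k \in \Nb)$ with $A \subseteq \bigcup_k N_{p_k}$, there is a $K$ with $A \subseteq \bigcup_{k<K} N_{p_k}$.

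\smallskip

\item A point of $\prod_n \MF(P_n)$ is a sequence $(F_n : n \in \Nb)$ with $F_n \in \MF(P_n)$ for all $n$. A \emph{box} is a finite sequence $\la p_0, \dots, p_m \ra$ with $p_n \in P_n$. It contains the point $(F_n : n \in \Nb)$ if $p_n \in F_n$ for all $n \leq m$. The product is \emph{compact} if every sequence of boxes that covers it has a finite initial segment that covers it.

\smallskip

\item \emph{Tychonoff's theorem for MF spaces} is the statement ``for every sequence of posets $(P_n : n \in \Nb)$, if each $\MF(P_n)$ is compact, then $\prod_n \MF(P_n)$ is compact.''
\end{itemize}
\end{Definition}

Allowing covers by sequences of coded unions of basic open sets gives the same notion. In the terminology of~\cite[Section~3]{Shafer}, our covers are honest.

\begin{Lemma}[$\aca$]\label{lem-limit}
Let $A \subseteq \MF(P)$ be compact, and let $L \subseteq P$. If every finite subset of $P \setminus L$ is disjoint from some member of $A$, then $L$ includes a member of $A$. In particular, this holds if $L$ is the pointwise limit of a sequence of members of $A$.
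\end{Lemma}

\begin{proof}
Otherwise the sets $N_p$ for $p \in P \setminus L$ cover $A$ and have no finite subcover.
\end{proof}

The following is our version of Kelley's argument~\cite{Kelley}. The elements $z_k$ remove its appeal to finite choice, which in our setting would require extra induction.

\begin{Lemma}[$\rca$]\label{lem-Kelley}
Let $(Q_n : n \in \Nb)$ be a sequence of posets with subsets $P_n \subseteq Q_n$. Suppose that $z_0, z_1, \dots$ are distinct minimal elements of every $Q_n$, that they lie outside $P_n$, and that every element of $Q_n$ strictly above some $z_k$ lies in $P_n$. If $\prod_n \MF(Q_n)$ is compact, then it has a point $(F_n : n \in \Nb)$ with $F_n \subseteq P_n$ for all $n$.
\end{Lemma}

\begin{proof}
If there is no such point, then the boxes $\la q_0, \dots, q_m \ra$ with $q_m \notin P_m$ cover the product. Given finitely many of them, choose $k$ so that $z_k$ is the last entry of none. The upward closure $Z_{n,k}$ of $z_k$ in $Q_n$ is a maximal filter, and the point $(Z_{n,k} : n \in \Nb)$ lies in none of the given boxes.
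\end{proof}

Next we realize a $\Pi^1_1$ class of points as a closed subspace of an MF space. As in~\cite{MummertMF, MummertSimpson}, unwanted filters are made non-maximal by placing witnesses below them. We arrange the added points so that compactness is preserved.

\begin{Lemma}[$\aca$]\label{lem-extend}
Let $A \subseteq \MF(P)$ be a non-empty $\Pi^1_1$ class of non-principal filters. There is a poset $Q = P \sqcup J \sqcup \{z_k : k \in \Nb\}$ with the following properties.
\begin{enumerate}[(i)]
\item Each $z_k$ is minimal, and every element strictly above it lies in $P$.
\item The points of $\MF(Q)$ that are included in $P$ are exactly the members of $A$.
\item If $A$ is compact, then $\MF(Q)$ is compact.
\end{enumerate}
The poset $Q$ is uniformly arithmetical in $P$ and the parameters defining $A$.
\end{Lemma}

\begin{proof}
The statement ``$f(0) \pge f(1) \pge \cdots$, and the filter generated by $f$ is not in $A$'' is $\Sigma^1_1$. Hence there is a non-empty tree $S$ of sequences of coded pairs such that the functions $f$ with this property are exactly the first coordinates of the paths through $S$. We may assume that the first coordinates of each $s \in S$ form a weakly descending sequence in $P$. For $s \neq \emptyset$, let $p(s)$ be the last of them.

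Let $J$ be the binary tree of all strings
\begin{align*}
\rho = 0^{s(0)}\,1\,0^{s(1)}\,1 \cdots 0^{s(|s|-1)}\,1\,0^m \quad \text{with $s \in S$ and $m \in \Nb$},
\end{align*}
and write $s_\rho$ for the sequence $s$ determined by $\rho$. Order $Q$ by keeping the order of $P$ and adding the following relations, where $\rho, \rho' \in J$ and $p \in P$.
\begin{itemize}
\item $\rho' \ple \rho$ if $\rho' \supseteq \rho$.
\item $\rho \plt p$ if $s_\rho \neq \emptyset$ and $p(s_\rho) \ple p$.
\item $z_k \plt p$ if $q \ple p$ for some $q \in P$ with $q \leq k$.
\end{itemize}
This is a partial order, and it satisfies~(i). Let $Z_k$ be the upward closure of $z_k$. For a path $x$ through $J$, let $G_x$ be the upward closure of $\{x \rst n : n \in \Nb\}$. These are maximal filters. A filter that contains $z_k$ equals $Z_k$. A filter that meets $J$ is included in some $G_x$, because $J$ is downward-closed in $Q$ and every string in $J$ can be extended by zeros.

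Let $F$ be a filter on $P$. If $F \notin A$, then $F = G_x \cap P$ for some $x$ by the choice of $S$, so $F$ is not maximal in $Q$. Suppose that $F \in A$. Each set $G_x \cap P$ is empty, is a principal filter, or is a filter outside $A$. As $F$ is maximal in $P$ and non-principal, $F \nsubseteq G_x$. If $F \subseteq Z_k$, then $F$ is included in a finite union of principal filters on $P$. Being directed, it is included in one of them, which is again impossible. Thus $F$ is maximal in $Q$. This proves~(ii) and shows that $\MF(Q)$ consists of the members of $A$, the $G_x$, and the $Z_k$.

For~(iii), suppose that $(N_{q_i} : i \in \Nb)$ covers $\MF(Q)$. Finitely many of the $N_{q_i}$ with $q_i \in P$ cover $A$. There is at least one such $q_i$, and $N_{q_i}$ contains $Z_k$ for all $k \geq q_i$. So finitely many members of the cover suffice for the $Z_k$. Finally, the strings of $J$ that lie below no $q_i$ form a binary tree with no path. Hence there is an $m$ such that every string in $J$ of length $m$ lies below some $q_i$, and finitely many members of the cover suffice for the $G_x$.
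\end{proof}

\section{The strength of Tychonoff's theorem for MF spaces}

We begin with the upper bound, which is the usual argument by sequences.

\begin{Lemma}\label{lem-upper}
$\dca$ proves Tychonoff's theorem for MF spaces.
\end{Lemma}

\begin{proof}
We have $\Sigma^1_2$ choice by Theorem~\ref{thm-facts}(\ref{it-dca}). Let each $\MF(P_n)$ be compact, and let $(B_k : k \in \Nb)$ be a sequence of boxes, no finitely many of which cover the product. For each $i$, choose a point $x_i = (F_{i,n} : n \in \Nb)$ outside $\bigcup_{k<i} B_k$. After passing to a subsequence, we may assume that for each $n$ the sets $F_{i,n}$ converge pointwise to a set $L_n$. By Lemma~\ref{lem-limit} and a second use of choice, there is a point $x = (F_n : n \in \Nb)$ with $F_n \subseteq L_n$ for all $n$. A box that contains $x$ contains $x_i$ for all large $i$. Thus $x$ lies in no $B_k$.
\end{proof}

The reversal passes in turn through $\aca$, $\atr$, and $\pica$. The first step needs only convergent sequences.

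\begin{Lemma}[$\rca$]\label{lem-aca}
Assume Tychonoff's theorem for Hausdorff MF spaces. If $(T_n : n \in \Nb)$ is a sequence of trees each having exactly one path, then the sequence of these paths exists. Consequently, $\aca$ holds.
\end{Lemma}

\begin{proof}
Order $T_n$ by reverse inclusion. Obtain $Q_n$ by adding minimal elements $z_k$, with $z_k \plt \sigma$ if and only if $\sigma \leq k$. Every finite filter included in $T_n$ lies above some $z_k$. So the points of $\MF(Q_n)$ are the upward closures $Z_k$ of the $z_k$ and the set $F$ of initial segments of the path. We have $N_{z_k} = \{Z_k\}$, and $N_\sigma = \{F\} \cup \{Z_k : k \geq \sigma\}$ for $\sigma \in F$. Thus the space is Hausdorff, and it is compact by $\Sigma^0_1$ bounding. Lemma~\ref{lem-Kelley} gives the sequence of paths.

Given an injection $f$, apply this to the trees
\begin{align*}
T_n = \{0^m : (\forall s<m)(f(s) \neq n)\} \cup \{\la s+1 \ra \smf 0^m : f(s) = n \text{ and } m \in \Nb\}.
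\end{align*}
The path through $T_n$ begins with a non-zero value exactly when $n$ is in the range of $f$. So $\aca$ holds by Theorem~\ref{thm-facts}(\ref{it-aca}).
\end{proof}

From now on, Tychonoff's theorem is used only through the following scheme.

\begin{Definition}[$\aca$]
\emph{Compact choice} is the following assertion, for each $\Pi^1_1$ formula $\psi$. Let $(P_n : n \in \Nb)$ be a sequence of posets, and suppose that each $A_n = \{F : \psi(n,F)\}$ is a non-empty compact class of non-principal points of $\MF(P_n)$. Then there is a sequence $(F_n : n \in \Nb)$ with $F_n \in A_n$ for all $n$.
\end{Definition}

\begin{Lemma}[$\aca$]\label{lem-cc}
Tychonoff's theorem for MF spaces implies compact choice. Compact choice implies $\atr$, and it implies choice for all $\Pi^1_1$ formulas $\psi$ such that $\forall n \exists ! X \psi(n,X)$.
\end{Lemma}

\begin{proof}
For the first statement, apply Lemma~\ref{lem-extend} to each $A_n$, and then apply Lemma~\ref{lem-Kelley}.

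The initial segments of the characteristic function of a set form a non-principal maximal filter on $2^{<\Nb}$, and a class with one member is compact. This gives choice for $\Pi^1_1$ formulas with unique solutions. If each $T_n$ has at most one path, then ``$X$ is the graph of a path through $T_n$, or $X = \emptyset$ and $T_n$ has no path'' is such a formula. So $\atr$ holds by Theorem~\ref{thm-facts}(\ref{it-atr}).
\end{proof}

To reach $\pica$, we must turn the paths through an arbitrary tree into a compact class of maximal filters. One can make the paths compact by requiring every neighborhood of a path to contain, at each node along that path, all but finitely many of the other branches. This is a form of cocompactness~\cite{Aarts}. Like the cofinite topology, it does not give maximal filters, because the neighborhood filters of different points merge.

We therefore attach a dead node, as a label, to each step of a path, and we let a neighborhood absorb only branches with smaller labels. The dead nodes are well-ordered by Lemma~\ref{lem-order}, and this yields maximality. If they do not form a set, then every cover is forced to use labels lying above all of them, and this yields compactness.

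For the next three lemmas, work in $\atr$. Fix a tree $T$, its class $W$ of dead nodes, and an order $\prec$ as in Lemma~\ref{lem-order}. Thus $a \prec b$ whenever $a \in W$ and $b \in T \setminus W$. Fix also a set $H \subseteq T$ of labels and a node $r \in T$.

An \emph{entry} is a number $c$ coding a pair $\la a,j \ra \in H \times \Nb$. Its \emph{label} is $\lambda(c) = a$. For a finite sequence $u$ of entries with second coordinates $j_0, \dots, j_{n-1}$, let $\ol{u} = r \smf \la j_0, \dots, j_{n-1} \ra$. Let $P_r$ be the tree of all $u$ with $\ol{u} \in T$. For $u,t \in P_r$, put $u \ple t$ if $|u| \geq |t|$ and either $u \supseteq t$ or the least $i$ with $u(i) \neq t(i)$ satisfies both of the following:
\begin{gather}
\lambda(u(p)) \prec \lambda(t(i)) \quad \text{for all $p$ with $i \leq p < |t|$}; \label{eq-labels}\\
u(i) \geq |t| \quad \text{or} \quad \ol{u \rst (i+1)} \prec \lambda(t(i)). \label{eq-branch}
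\end{gather}
For $|u| \geq |t|$, whether $u \ple t$ depends only on $u \rst |t|$.

A member of $P_r$, or a path through $P_r$, is \emph{sound} if all of its labels are in $W$. For a path $y$ through $P_r$, let
\begin{align*}
F_y = \{t \in P_r : y \rst |t| \ple t\}, \quad \text{and let} \quad A_r = \{F_y : \text{$y$ is a sound path through $P_r$}\}.
\end{align*}

\begin{Lemma}[$\atr$]\label{lem-poset}
The relation $\ple$ is a partial order on $P_r$, each $F_y$ is a non-principal filter, and $A_r$ is $\Pi^1_1$ uniformly in $r$.
\end{Lemma}

\begin{proof}
Reflexivity is clear, and antisymmetry follows from~\eqref{eq-labels} with $p=i$. Suppose that $v \ple u \ple t$. If $v \rst |t| = u \rst |t|$, then $v \ple t$. Otherwise, let $j < |t|$ be the first place where $v$ and $u$ differ.

If $u \rst j = t \rst j$, then $\lambda(v(j)) \prec \lambda(u(j)) \preceq \lambda(t(j))$. So $v$ and $t$ first differ at $j$. As $|u| \geq |t|$, conditions~\eqref{eq-labels} and~\eqref{eq-branch} for $(v,u)$ imply the same conditions for $(v,t)$.

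If $u$ and $t$ first differ at some $i<j$, then so do $v$ and $t$. Condition~\eqref{eq-branch} for $(v,t)$ is inherited from $(u,t)$, as is condition~\eqref{eq-labels} for $p<j$. For $j \leq p < |t|$ we have $\lambda(v(p)) \prec \lambda(u(j)) \prec \lambda(t(i))$. Thus $v \ple t$ in both cases.

The set $F_y$ is the upward closure of the chain $\{y \rst n : n \in \Nb\}$, so it is a filter. It is non-principal because it has members of every length. Its least member of length $n$ is $y \rst n$. Hence it is arithmetical to say that a set has the form $F_y$ and to recover $y$ from it. Soundness of $y$ is $\Pi^1_1$.
\end{proof}

\begin{Lemma}[$\atr$]\label{lem-maximal}
If $y$ is a sound path through $P_r$, then $F_y$ is a maximal filter.
\end{Lemma}

\begin{proof}
Let $G \supseteq F_y$ be a filter. Choose a sequence $t_0 \pge t_1 \pge \cdots$ that generates $G$ and satisfies $t_n \ple y \rst n$ for all $n$. In particular, $|t_n| \geq n$. We use the following observation.
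\begin{itemize}
\item[($*$)] Let $b \in W$. If $t_n \rst p$ is eventually constant and $\lambda(t_n(p)) \preceq b$ for all large $n$, then $t_n(p)$ is eventually constant.
\end{itemize}
Indeed, once $t_n \rst p$ has settled, every change of $t_n(p)$ strictly lowers its label, by~\eqref{eq-labels}.

We show by arithmetical induction on $i$ that $t_n \rst i = y \rst i$ for all large $n$. Assume this for $i$, and let $b = \lambda(y(i)) \in W$. As $t_n \ple y \rst n$, we have $\lambda(t_n(i)) \preceq b$ for all large $n$. By~($*$), $t_n(i)$ has an eventual value $c$.

Suppose that $c \neq y(i)$, and let $\sigma = \ol{(y \rst i) \smf \la c \ra}$. For all large $n$, the sequences $t_n$ and $y \rst n$ first differ at $i$. Taking $n>c$ in~\eqref{eq-branch} gives $\sigma \prec b$, so $\sigma$ is dead. By~\eqref{eq-labels}, for each $p \geq i$ we have $\lambda(t_n(p)) \prec b$ for all large $n$. Using~($*$), arithmetical induction on $p$ now shows that every $t_n \rst p$ is eventually constant. The limit of the $\ol{t_n}$ is then a path through $T$ that extends $\sigma$, which is a contradiction. So $c = y(i)$, and the induction is complete.

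Now let $t \in G$. For large $n$ we have both $t_n \ple t$ and $t_n \rst |t| = y \rst |t|$. Hence $t \in F_y$.
\end{proof}

The next lemma has two cases because $\atr$ lacks $\Sigma^1_1$ induction. We must first show that the dead members of a \emph{finite} set form a set.

\begin{Lemma}[$\atr$]\label{lem-compact}
Suppose that $W \cap H$ is not a set and that either
\begin{enumerate}[(a)]
\item $H$ is finite, or
\item $H = T$, and $W \cap K$ is a set for every finite $K \subseteq T$.
\end{enumerate}
If $r \notin W$, then $A_r$ is non-empty and compact.
\end{Lemma}

\begin{proof}
Call $u \in P_r$ \emph{live} if $\ol{u} \notin W$. If $u$ is sound and live and $a \in W \cap H$, then $u$ extends to a sound path in which every new entry has label $a$. The class $W \cap H$ is non-empty because it is not a set, and the empty sequence is sound and live. So $A_r$ is non-empty.

Let $(N_{t_k} : k \in \Nb)$ cover $A_r$. We make two definitions for $t,u \in P_r$, both of which are $\Sigma^1_1$.
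\begin{itemize}
\item $t$ \emph{captures} $u$ if either $u \ple t$, or there is a least $i < \min(|u|,|t|)$ with $u(i) \neq t(i)$, and this $i$ satisfies~\eqref{eq-branch} and $\lambda(t(i)) \notin W$.

\smallskip

\item $t$ \emph{guards} $u$ if $u \subsetneq t$ and $\lambda(t(|u|)) \notin W$.
\end{itemize}
A label outside $W$ lies above every member of $W$. This gives the following two facts.
\begin{enumerate}[(A)]
\item If $t$ captures $u$, then $t$ captures every extension of $u$, and $t \in F_y$ for every sound path $y \supseteq u$.

\smallskip

\item Suppose that $t$ guards $u$ and that $v = u \smf \la c \ra \in P_r$ is sound. If $c \geq |t|$ or $v$ is not live, then $t$ captures $v$.
\end{enumerate}

Call $k$ a \emph{candidate} for $u$ in either of two situations. The first is that $u \subsetneq t_k$, and then the \emph{weight} of $k$ is $\lambda(t_k(|u|))$. The second is that $u$ and $t_k$ differ somewhere and~\eqref{eq-branch} holds at the first such place $i$, and then the weight of $k$ is $\lambda(t_k(i))$. These notions are arithmetical. If a candidate $k$ has weight outside $W$, then $t_k$ captures or guards $u$.

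\begin{Claim}
If $u$ is sound and live, then either $u \ple t_k$ for some $k$, or $u$ has a candidate whose weight is outside $W$.
\end{Claim}

\begin{proof}[Proof of claim]
Assume that $u \ple t_k$ for no $k$. Given $a \in W \cap H$, take a sound path $y \supseteq u$ with $\lambda(y(|u|)) = a$, and take $k$ with $y \rst |t_k| \ple t_k$. Our assumption implies that $|t_k| > |u|$. Thus $k$ is a candidate for $u$. Its weight equals $a$ if $y$ and $t_k$ agree up to and including position $|u|$. Otherwise its weight is above $a$, by~\eqref{eq-labels} with $p = |u|$.

Consequently, the set of all $a \in H$ that are $\preceq$ the weight of some candidate for $u$ includes $W \cap H$. If every weight were in $W$, then this set would equal $W \cap H$. But $W \cap H$ is not a set.
\end{proof}

\begin{Claim}
There is a function $g \colon P_r \to \Nb$ such that $t_{g(u)}$ captures or guards $u$ whenever $u$ is sound and live.
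\end{Claim}

\begin{proof}[Proof of claim]
In case~(a), let $g(u)$ be the least $k$ with $u \ple t_k$ if there is one. Otherwise, let $g(u)$ be the least candidate for $u$ of $\prec$-greatest weight, or $0$ if $u$ has no candidate. This definition is arithmetical, and it works by the previous claim.

In case~(b), we first show that \emph{every} sound $u$ is captured or guarded by some $t_k$. For live $u$, this follows from the previous claim. If $u$ is not live, then by~(b) it has a shortest initial segment that is not live. As $r \notin W$, this segment has the form $v \smf \la c \ra$ with $v$ sound and live. Some $t_k$ captures or guards $v$, and this $t_k$ captures $u$ by~(A) and~(B). We have shown that
\begin{align*}
(\forall u \in P_r)(\exists k)(\text{$u$ is not sound, or $t_k$ captures or guards $u$}).
\end{align*}
The condition on $u$ and $k$ is $\Sigma^1_1$, so $\Sigma^1_1$ choice provides $g$.
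\end{proof}

Define the finitely-branching tree
\begin{align*}
S = \{u \in P_r : (\forall i<|u|)(u(i) < |t_{g(u \rst i)}|)\}.
\end{align*}
For $a \in H$, let $S_a$ be the subtree of those $u \in S$ such that all labels of $u$ are $\preceq a$ and $u \ple t_k$ for no $k$. If $a \in W$, then a path $y$ through $S_a$ would be sound, and $F_y$ would not be covered. So $S_a$ is finite by K\"onig's lemma. The set $\{a \in H : S_a \text{ is finite}\}$ therefore includes $W \cap H$, and it cannot equal $W \cap H$. Fix an $a \in H \setminus W$ such that $S_a$ is finite.

Only finitely many $v \in S$ have all of their proper initial segments in $S_a$. Choose $K$ so large that each such $v$ that lies below some $t_k$ lies below one with $k<K$, and so large that $g(u) < K$ for all $u \in S_a$.

Let $y$ be a sound path, and let $v$ be its shortest initial segment outside $S_a$. All labels of $v$ are $\prec a$. If $v \in S$, then $v$ must lie below some $t_k$, and so $t_k \in F_y$ for some $k<K$. If $v \notin S$, then $v = u \smf \la c \ra$ with $u \in S_a$ and $c \geq |t_{g(u)}|$. As $u$ is sound and live, $t_{g(u)}$ captures or guards $u$. By~(A) and~(B), $t_{g(u)} \in F_y$. Thus $A_r \subseteq \bigcup_{k<K} N_{t_k}$.
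\end{proof}

\begin{Lemma}[$\aca$]\label{lem-reversal}
Compact choice implies $\dca$.
\end{Lemma}

\begin{proof}
We have $\atr$ by Lemma~\ref{lem-cc}. Let $T$ be a tree, with $W$ and $\prec$ as above. We show that no $H$ satisfies the hypotheses of Lemma~\ref{lem-compact}.

Suppose that some $H$ does. For $r \in T$, let $P'_r$ be the disjoint union of $P_r$ and an infinite descending chain $D$ of order type $\omega^*$, with no relations between the two parts. Let $F \in A'_r$ if either $F \in A_r$, or $F = D$ and $r \in W$. This is $\Pi^1_1$ uniformly in $r$. If $r \in W$, then $A'_r = \{D\}$, and otherwise $A'_r = A_r$. By Lemmas~\ref{lem-poset}--\ref{lem-compact}, each $A'_r$ is a non-empty compact class of non-principal points of $\MF(P'_r)$. Compact choice gives a sequence $(G_r : r \in T)$ with $G_r \in A'_r$. Then $W \cap H = \{r \in H : G_r = D\}$ is a set, which is a contradiction.

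Case~(a) now shows that $W \cap K$ is a set for every finite $K \subseteq T$. Given this, case~(b) shows that $W$ is a set. Applying the conclusion to $T = \{\emptyset\} \cup \{\la n \ra \smf \sigma : \sigma \in T_n\}$ yields $\pica$, by Theorem~\ref{thm-facts}(\ref{it-pica}).

Finally, suppose that $\forall n \exists X \exists Y \theta(n,X,Y)$, where $\theta$ is $\Pi^1_1$. Kondo's theorem is now available. It provides a $\Pi^1_1$ formula that selects, for each $n$, a unique $X \oplus Y$ with $\theta(n,X,Y)$. By Lemma~\ref{lem-cc}, these sets form a sequence. Thus $\Sigma^1_2$ choice holds, and so does $\dca$.
\end{proof}

\begin{Theorem}\label{thm-main}
Tychonoff's theorem for MF spaces is equivalent to $\dca$ over $\rca$.
\end{Theorem}

\begin{proof}
One direction is Lemma~\ref{lem-upper}. Conversely, Tychonoff's theorem implies $\aca$ by Lemma~\ref{lem-aca}, then compact choice by Lemma~\ref{lem-cc}, and then $\dca$ by Lemma~\ref{lem-reversal}.
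\end{proof}

\section{The strength of related compactness statements}

First we show that Theorem~\ref{thm-main} depends on spaces that are not Hausdorff. A \emph{$\beta$-model} is an $\omega$-model for which $\Sigma^1_1$ formulas are absolute. Such a model satisfies $\atr$ and is closed under hyperarithmetical reducibility $\leq_h$. Simpson~\cite[Theorem~1.3]{SimpsonSym} constructs a $\beta$-model in which $X \leq_h Y$ whenever $X$ and $Y$ belong to the model and $X$ is definable from $Y$ there. We combine this with standard facts of hyperarithmetical theory~\cite{Sacks, Moschovakis}, including the following three.
\begin{itemize}
\item (Spector) If $\omega_1^{X \oplus Y} > \omega_1^Y$, then the hyperjump of $Y$ is $\leq_h X \oplus Y$.

\item (Kreisel) If $\psi$ is $\Pi^1_1(Y)$ and $\forall n (\exists X \leq_h Y)\psi(n,X)$, then $\psi$ has a choice sequence that is $\leq_h Y$.

\item Every non-empty $\sigma$-compact $\Delta^1_1(Y)$ subset of Cantor space has a member that is $\leq_h Y$ (see~\cite[Section~4F]{Moschovakis}).
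\end{itemize}

\begin{Theorem}\label{thm-Hausdorff}
There is a $\beta$-model of Tychonoff's theorem for Hausdorff MF spaces in which $\pica$ fails.
\end{Theorem}

\begin{proof}
Let $M$ be Simpson's model. For $Y \in M$, the hyperjump of $Y$ is definable from $Y$ over $M$ and is not $\leq_h Y$, so it is not in $M$. Thus $\pica$ fails in $M$, and $\omega_1^{X \oplus Y} = \omega_1^Y$ for all $X,Y \in M$. Note that maximality of a filter is absolute for $M$.

\begin{Claim}
Suppose that $M$ satisfies ``$\MF(P)$ is compact and Hausdorff,'' and that $L \in M$ is a subset of $P$ that includes a maximal filter $F_0 \in M$. Then $L$ includes a maximal filter that is hyperarithmetical in $Y = P \oplus L$.
\end{Claim}

\begin{proof}[Proof of claim]
Call $Z \subseteq P$ \emph{linked} if its members are pairwise compatible. Every element of $P$ belongs to a point in $M$, so the Hausdorff property implies that distinct points in $M$ contain incompatible elements. A linked $Z \in M$ therefore includes at most one point in $M$. If there is one, it is definable from $Z \oplus P$, and hence it is $\leq_h Z \oplus P$.

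Working outside $M$, let $E$ be the set of all linked $Z \subseteq L$ that include a maximal filter $F \leq_h Z \oplus P$. Then $E$ is $\Pi^1_1(Y)$, and $F_0 \in E$. As $\omega_1^{F_0 \oplus Y} = \omega_1^Y$, some $\Delta^1_1(Y)$ set $C_0 \subseteq E$ contains $F_0$.

We show that if $C \subseteq E$ is $\Delta^1_1(Y)$, then its closure $\mathrm{cl}(C)$ in Cantor space is included in $E$. If not, then $\mathrm{cl}(C) \setminus E$ is a non-empty $\Sigma^1_1(Y)$ set, so it has a member $Z \in M$. This $Z$ is a linked subset of $L$. Each finite $K \subseteq P \setminus Z$ is disjoint from some member of $C$, hence from some member of $C \cap M$, and hence from some point in $M$. By Lemma~\ref{lem-limit} in $M$, the set $Z$ includes a point in $M$. By the first paragraph, $Z \in E$, which is a contradiction.

The closure of a $\Delta^1_1(Y)$ set is $\Sigma^1_1(Y)$, and separation of disjoint $\Sigma^1_1(Y)$ sets by $\Delta^1_1(Y)$ sets is uniform in indices. So there is a uniformly $\Delta^1_1(Y)$ sequence
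\begin{align*}
C_0 \subseteq \mathrm{cl}(C_0) \subseteq C_1 \subseteq \mathrm{cl}(C_1) \subseteq \cdots \subseteq E.
\end{align*}
Its union is non-empty, $\sigma$-compact, and $\Delta^1_1(Y)$. Hence $E$ has a member $Z \leq_h Y$, and $Z$ includes the required filter.
\end{proof}

We now carry out the proof of Lemma~\ref{lem-upper} in $M$ for Hausdorff factors. Beyond $\aca$, that proof uses choice twice, each time for a $\Pi^1_1$ formula. By Kreisel's theorem, it suffices to find individual witnesses that are hyperarithmetical in the parameters. For the second use, this is exactly the claim.

For the first use, let $(F_n : n \in \Nb) \in M$ lie outside the boxes $B_k$ for $k<i$. For each $k<i$, pick a coordinate $n_k$ at which the entry $p_k$ of $B_k$ is not in $F_{n_k}$. For the finitely many $n$ of the form $n_k$, apply the claim to $P_n \setminus \{p_k : n_k = n\}$. For all other $n$, use a point of $\MF(P_n)$ that is uniformly arithmetical in $P_n$. The resulting point lies outside the same boxes and is hyperarithmetical in $(P_n : n \in \Nb)$.
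\end{proof}

Next we consider two factors. The compactness of the spaces below comes from a function that grows too fast for the model, an idea also found in Dorais's use of hypersimple sets~\cite[Example~5.4]{Dorais}.

\begin{Theorem}\label{thm-two}
$\pica$, even with full induction, does not prove the statement ``the product of two compact MF spaces is compact.''
\end{Theorem}

\begin{proof}
Let $O_m$ be the $m$\textsuperscript{th} hyperjump of $\emptyset$. The sets computable from some $O_m$ form a $\beta$-model $M$ of $\pica$ \cite[Section~VII.1]{SimpsonSOSOA}. Let $h(n)$ be the greatest convergent value $\Phi_e^{O_m}(n)$ with $e,m \leq n$, or $0$ if there is none. Then $h$ is $\Sigma^1_2$-definable over $M$ and eventually dominates every function in $M$. Define $g$ by $g(j) = h(g \rst j)$. The property $\tau \subseteq g$ is also $\Sigma^1_2$ over $M$. By Kondo's theorem, there is a $\Pi^1_1$ formula $\chi(\tau,V)$ that in $M$ has a unique solution $V_j \in 2^{\Nb}$ when $\tau = g \rst j$ and has no solution for other $\tau$.

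Order $P = \Nb^{<\Nb} \times 2^{<\Nb}$ by putting $(\tau',w') \ple (\tau,w)$ if either $\tau' = \tau$ and $w' \supseteq w$, or $\tau' \supsetneq \tau$ and $\tau'(|\tau|) \geq |w|$. The elements $(g \rst j, V_j \rst m)$ for $m \in \Nb$ generate the non-principal filter
\begin{align*}
F_j = \{(g \rst j, V_j \rst m) : m \in \Nb\} \cup \{(g \rst i, w) : i<j \text{ and } |w| \leq g(i)\}.
\end{align*}
An element $(\tau,w)$ with $\tau \supsetneq g \rst j$ is incompatible with $(g \rst j, V_j \rst m)$ for $m > \tau(j)$. So in a filter extending $F_j$, every element below $(g \rst j,\emptyset)$ has first coordinate $g \rst j$. It follows that $F_j$ is maximal. The same incompatibility shows that $F_j$ and $F_{j'}$ contain incompatible elements when $j \neq j'$.

Let $A_0 = \{F_j : j \text{ is even}\}$ and $A_1 = \{F_j : j \text{ is odd}\}$. These classes are $\Pi^1_1$ in $M$, by means of $\chi$. We check that each $A_e$ is compact in $M$. Given a cover in $M$, let $b(\tau) = |w|$ for the first element of the form $(\tau,w)$ that it lists, with $b(\tau) = 0$ if there is none. Then $b \in M$, so there is a $j$ with $F_j \in A_e$ and $b(g \rst j) \leq g(j)$. The cover lists a member of $F_j$. Whether or not that member has first coordinate $g \rst j$, it follows that the cover lists some $(g \rst i,w)$ with $i \leq j$ and $|w| \leq g(i)$. This element belongs to $F_{j'}$ for every $j'>j$, so there is a finite subcover.

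Apply Lemma~\ref{lem-extend} in $M$ to $A_0$ and $A_1$ to obtain compact spaces $\MF(Q_0)$ and $\MF(Q_1)$. Their product is covered by the sets $N_{q_0} \times N_{q_1}$ such that $q_0 \notin P$, or $q_1 \notin P$, or $q_0$ and $q_1$ are incompatible in $P$. Consider finitely many such pairs $(q_0,q_1)$. For large even $j$, the filters $F_j$ and $F_{j+1}$ agree on all of the elements involved. If $(F_j,F_{j+1})$ were in $N_{q_0} \times N_{q_1}$, then $q_0$ and $q_1$ would both be in $F_j$ and thus would be compatible elements of $P$. So the cover has no finite subcover.
\end{proof}

Theorems~\ref{thm-Hausdorff} and~\ref{thm-two} do not determine the exact strength of the Hausdorff case or of the case of two factors, and we leave both questions open.

Lemma~\ref{lem-reversal} also applies to a statement about a single space. A sequence of points $F_i$ \emph{converges} to a point $F$ if every $p \in F$ belongs to $F_i$ for all large $i$. A space is \emph{sequentially compact} if every sequence of points has a convergent subsequence.

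\begin{Theorem}\label{thm-seq}
The statement ``every sequentially compact MF space is compact'' is equivalent to $\dca$ over $\aca$ together with $\Sigma^1_2$ induction.
\end{Theorem}

\begin{proof}
Assume $\dca$, and let $\MF(P)$ be sequentially compact. If no finitely many of the sets $N_{p_k}$ cover it, choose points $F_i \notin \bigcup_{k<i} N_{p_k}$. A limit of a subsequence lies in no $N_{p_k}$.

Conversely, suppose that $\dca$ fails. By Lemma~\ref{lem-reversal}, there is an instance $(P_n, A_n : n \in \Nb)$ of compact choice that has no choice sequence. Let $P$ be the disjoint union of the posets $P_0 \times \dots \times P_m$ for $m \in \Nb$, each ordered coordinatewise. Let $A$ be the class of filters $F_0 \times \dots \times F_m$ with $F_n \in A_n$ for all $n \leq m$, and call $m$ the \emph{level} of such a filter. Then $A$ is a $\Pi^1_1$ class of non-principal maximal filters, and it has members of every level by $\Sigma^1_2$ induction. Form $Q$ as in the proof of Lemma~\ref{lem-extend}. Each $N_q$ meets at most one level of $A$, so $\MF(Q)$ is not compact.

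Consider a sequence in $\MF(Q)$. After passing to a subsequence, we may assume that it converges pointwise as a sequence of sets and that its terms are all of the form $Z_k$, all of the form $G_x$, or all in $A$. In the first case, either it is eventually constant or it converges to every member of $A$. In the second case, the paths $x$ converge to a path $x'$ through $J$, and the sequence converges to $G_{x'}$.

In the third case the levels are bounded, since otherwise we could read off a choice sequence. So we may assume that the level is a constant $m$. For $n \leq m$, the $n$\textsuperscript{th} factors converge pointwise to a set $L_n$. By Lemma~\ref{lem-limit} and $\Sigma^1_2$ induction, there is a sequence $F_0, \dots, F_m$ with $F_n \in A_n$ and $F_n \subseteq L_n$. Our sequence converges to $F_0 \times \dots \times F_m$. Thus $\MF(Q)$ is sequentially compact.
\end{proof}

Finally, call a filter \emph{unbounded} if no element lies strictly below all of its members. The spaces $\UF(P)$ of unbounded filters are, up to homeomorphism, the quasi-Polish spaces (see~\cite{KanekoYokoyama}). \emph{Weak $\Sigma^1_1$ choice} is choice for arithmetical formulas with unique solutions.

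\begin{Proposition}
Tychonoff's theorem for UF spaces follows from $\aca$ together with $\Sigma^1_1$ choice. Over $\rca$, it implies $\aca$ and weak $\Sigma^1_1$ choice. It is therefore a theorem of hyperarithmetic analysis in the sense of~\cite{Montalban}.
\end{Proposition}

\begin{proof}
Unboundedness is arithmetical, so for UF spaces the proofs of Lemmas~\ref{lem-limit} and~\ref{lem-upper} need only $\Sigma^1_1$ choice. The posets in the proof of Lemma~\ref{lem-aca} satisfy $\UF(Q_n) = \MF(Q_n)$, so the conclusions of that lemma follow from Tychonoff's theorem for UF spaces. They give weak $\Sigma^1_1$ choice because the solutions of an arithmetical formula correspond bijectively, and uniformly in the parameters, to the paths through a tree \cite[Lemma~V.5.4]{SimpsonSOSOA}.
\end{proof}

\end{document}
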